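\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{definition*}{Definition}
\newtheorem*{namedtheorem}{\theoremname}
\newcommand{\theoremname}{}
\newenvironment{named}[1]{\renewcommand{\theoremname}{#1}\begin{namedtheorem}}{\end{namedtheorem}}

\newcommand{\R}{\mathbb R}
\newcommand{\loc}{{\operatorname{loc}}}
\newcommand{\norm}[1]{\lVert #1 \rVert}

\title[The limit theorem for quasiregular curves]{A short proof of the limit theorem for quasiregular curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Pankka's theorem that a locally uniform limit of $K$-quasiregular $\omega$-curves between Riemannian manifolds is a $K$-quasiregular $\omega$-curve. We glue the curves to a comparison map and integrate one pointwise inequality. The comparison map $0$ gives the Sobolev regularity of the limit, and the limit itself, used as the comparison map, gives the sharp distortion bound. Weak continuity of Jacobians is not used.

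The same pointwise inequality shows that quasiregular curves for simple volume forms are locally graphs over quasiregular mappings.
\end{abstract}

\maketitle

\section{Introduction}

By a classical theorem of Reshetnyak, $K$-quasiregular mappings form a closed class under locally uniform convergence; see Reshetnyak \cite{Reshetnyak}, Rickman \cite[Theorem VI.8.6]{Rickman}, or Iwaniec and Martin \cite[Theorem 8.7.1]{IM}. Pankka \cite{Pankka} extended this theorem to quasiregular curves, for which the target may have larger dimension than the domain. The extension underlies normal family arguments for curves, for instance in Heikkil\"a, Pankka, and Prywes \cite{HPP}. The purpose of this article is to simplify its proof.

Throughout, $2\le n\le m$, $M$ is an oriented Riemannian $n$-manifold, and $N$ is a Riemannian $m$-manifold. An \emph{$n$-volume form} on $N$ is a smooth closed $n$-form $\omega$ without zeros. We write $\norm{\omega}(y)$ for its comass at $y$, that is, the maximum of $\omega_y$ over $n$-tuples of unit vectors. The operator norm of a linear map $X$ is $\norm{X}$, and $\star$ is the Hodge star of $M$.

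\begin{definition*}
Let $K\ge 1$. A \emph{$K$-quasiregular $\omega$-curve} is a continuous map $f\in W^{1,n}_\loc(M,N)$ for which
\begin{equation}
\label{eq:QRC}
\tag{QRC}
(\norm{\omega}\circ f)\norm{Df}^n\le K(\star f^*\omega)
\quad\text{almost everywhere in } M.
\end{equation}
\end{definition*}

\subsection{Limit theorem}

Our main result is a new proof of the following statement, which is \cite[Theorem 1.9]{Pankka}.

\begin{theorem}
\label{thm:limit}
Let $\omega$ be an $n$-volume form on $N$. If $K$-quasiregular $\omega$-curves $f_j\colon M\to N$ converge locally uniformly to $f\colon M\to N$, then $f$ is a $K$-quasiregular $\omega$-curve.
\end{theorem}

The proof applies verbatim to every continuous $n$-form $\omega$ without zeros, closed or not.

\begin{remark}
The assumption $n\ge 2$ is implicit in \cite{Pankka} and is necessary. Non-decreasing piecewise linear functions $\R\to\R$ satisfy \eqref{eq:QRC} with $K=1$ and $\omega=dy$, and they may converge uniformly to the Cantor function.
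\end{remark}

The proof in \cite{Pankka} has the classical structure. After a reduction to Euclidean spaces by almost isometric charts, a Caccioppoli inequality bounds the energies of the maps $f_j$. A telescoping integration by parts then gives the weak convergence $f_j^*\omega\to f^*\omega$, and lower semicontinuity of the energy finishes the argument. Recently, Ikonen and Pim \cite[Corollary 5.3]{IP} gave an independent proof for calibrated targets as an application of their quantitative theory, namely of \cite[Proposition 4.7 and Theorem 5.1]{IP}. For mappings of finite distortion, Gehring and Iwaniec \cite{GI} derive a limit theorem from the weak continuity of Jacobians, and Yan \cite{Yan-limit} derives it from the lower semicontinuity theorem for quasiconvex integrals.

Here the change of metrics, the energy bound, and the convergence of the pull-backs are all replaced by one estimate. In local coordinates, we glue $f_j$ to a map $g$ with a cut-off function $\psi\ge0$ and write
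\[
D\bigl(\psi f_j+(1-\psi)g\bigr)=\psi Df_j+Y_j.
\]
The first term satisfies the distortion inequality, because this inequality is homogeneous. The second term contains no derivatives of $f_j$, so it converges uniformly. Thus the glued map satisfies the distortion inequality, with any constant $K'>K$, up to an error $C|Y_j|^n$ that passes to the limit. The integral of its Jacobian is that of $g$ and does not depend on $j$. Besides Stokes' theorem, we need only the standard properties of Sobolev spaces and Lebesgue's differentiation theorem.

The ingredients have a history. Gluing with a cut-off function is a standard device in lower semicontinuity proofs in the tradition of Morrey and De Giorgi; see the survey of Bene\v{s}ov\'a and Kru\v{z}\'ik \cite{BK}. Applying Stokes' theorem to $\psi f$ is a familiar route to Caccioppoli inequalities. Lemma \ref{lemma:pointwise} below is akin to the coercivity estimates for the distance to the conformal matrices in Yan \cite{Yan-stability} and Yan and Zhou \cite{YZ}. Freezing the coefficients of $\omega$ appears in \cite[Lemma 5.2]{Pankka}; see also Onninen and Pankka \cite{OP}. Our contribution is the way these are combined. Usually the energy of the sequence in the layer $\{0<\psi<1\}$ has to be estimated, whereas here homogeneity removes it from the error term.

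\subsection{Simple volume forms}

A form is \emph{simple} if it is a wedge product of $1$-forms. As a by-product we recover the local structure theorem \cite[Theorem 1.10]{Pankka}, with the factors $K$ and $K'$ removed from the comparison of Jacobians.

\begin{theorem}
\label{thm:graph}
Let $\Omega\subset\R^n$ be a domain, $\omega$ a simple $n$-volume form on $\R^m$, and $f\colon\Omega\to\R^m$ a $K$-quasiregular $\omega$-curve. Given $x_0\in\Omega$, $K'>K$, and $\varepsilon>0$, there are a ball $B\Subset\Omega$ centered at $x_0$ and an isometry $L$ of $\R^m$ such that $L\circ f|_B=(\hat f,h)$, where $\hat f\colon B\to\R^n$ is $K'$-quasiregular, $h\in W^{1,n}(B,\R^{m-n})$ is continuous, and, almost everywhere in $B$,
\[
(1+\varepsilon)^{-1}(\star f^*\omega)\le \norm{\omega}(f(x_0))\det D\hat f\le(1+\varepsilon)(\star f^*\omega).
\]
\end{theorem}

We do not revisit the quasiminimality and Liouville theorems of \cite{Pankka}, which are already short applications of Stokes' theorem.

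\bigskip

Section \ref{sec:pointwise} contains the pointwise inequality. Theorem \ref{thm:limit} is proved in Section \ref{sec:limit}, and Theorem \ref{thm:graph} in Section \ref{sec:simple}.

\section{The distortion inequality in local coordinates}
\label{sec:pointwise}

We identify a positively oriented chart of $M$ with an open set $\Omega\subset\R^n$, and a chart of $N$ with an open set $V\subset\R^m$. The charts are otherwise arbitrary. Balls, integrals, and the norm $|\cdot|$ of vectors and matrices are Euclidean. A continuous map is in $W^{1,n}_\loc(M,N)$ if and only if its coordinate expressions are in $W^{1,n}_\loc$.

For $(x,y)\in\Omega\times V$, we regard a matrix $X\in\R^{m\times n}$ as a linear map $T_xM\to T_yN$ and set
\[
E(x,y,X)=\norm{\omega}(y)\norm{X}^n
\quad\text{and}\quad
J(x,y,X)=\star X^*\omega_y,
\]
where the norms and the star refer to the Riemannian metrics. Then \eqref{eq:QRC} reads
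\[
E(x,f(x),Df(x))\le KJ(x,f(x),Df(x)).
\]
Both $E$ and $J$ are continuous, and they are positively homogeneous of degree $n$ in $X$. Given a point $(x_0,y_0)\in\Omega\times V$, we abbreviate
\[
E_0=E(x_0,y_0,\cdot)\quad\text{and}\quad J_0=J(x_0,y_0,\cdot).
\]
The function $E_0$ is the $n$th power of a norm on $\R^{m\times n}$, since $\omega_{y_0}\ne0$. The function $J_0$ is a linear combination of $n\times n$ minors.

\begin{lemma}
\label{lemma:pointwise}
For $(x_0,y_0)\in\Omega\times V$ and $K'>K$, there are $\delta>0$ and $C>0$ with the following property. If $(x,y)\in\Omega\times V$, $|x-x_0|<\delta$, $|y-y_0|<\delta$, and $E(x,y,X)\le KJ(x,y,X)$, then
\[
E_0(X+Y)\le K'J_0(X+Y)+C|Y|^n\quad\text{for all } Y\in\R^{m\times n}.
\]
\end{lemma}

\begin{proof}
Otherwise there are $(x_k,y_k)\to(x_0,y_0)$ and matrices $X_k$, $Y_k$ with
\[
E(x_k,y_k,X_k)\le KJ(x_k,y_k,X_k)
\quad\text{and}\quad
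k|Y_k|^n<(E_0-K'J_0)(X_k+Y_k).
\]
By homogeneity, we may take $|X_k|+|Y_k|=1$. Then the right side of the second inequality is bounded, so $Y_k\to0$, and a subsequence of $(X_k)$ converges to a matrix $X$ with $|X|=1$. In the limit, the two inequalities give
\[
0<E_0(X)\le KJ_0(X)\le (K/K')E_0(X),
\]
which contradicts $K<K'$.
\end{proof}

\section{Limit theorem}
\label{sec:limit}

We use two standard facts about maps on a ball $B\subset\R^n$, and recall why they hold.

\smallskip
\noindent\textbf{(A)} \emph{If $u,v\in W^{1,n}(B,\R^m)$ agree outside a compact subset of $B$, then $\int_BJ_0(Du)=\int_BJ_0(Dv)$.}

For maps smooth on $\bar B$ this is Stokes' theorem, as $J_0(Du)\,dx$ is the pull-back under $u$ of a constant, hence exact, form. In general, approximate $v$ by maps smooth on $\bar B$, and $u-v$ by maps in $C_0^\infty(B,\R^m)$, in the norm of $W^{1,n}$. The integrals converge because $J_0$ is a polynomial of degree $n$.

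\smallskip
\noindent\textbf{(B)} \emph{If $h_j\in W^{1,n}(B,\R^m)$ converge uniformly to $h$ and $\liminf_j\int_BE_0(Dh_j)$ is finite, then $h\in W^{1,n}(B,\R^m)$ and $\int_BE_0(Dh)\le\liminf_j\int_BE_0(Dh_j)$.}

Indeed, $(\int_BE_0(\cdot))^{1/n}$ is an equivalent norm on $L^n(B,\R^{m\times n})$, which is reflexive for $n\ge2$. A subsequence of $(Dh_j)$ realizing the lower limit therefore converges weakly, necessarily to the distributional derivative of $h$, and norms are weakly lower semicontinuous.

\smallskip
Let now $f_j$ and $f$ be as in Theorem \ref{thm:limit}. Since $f$ is continuous, $M$ is covered by countably many charts $\Omega$ for which $f\Omega$ lies in a chart $V$. We fix one such pair and work in its coordinates.

\begin{proposition}
\label{prop:gluing}
Let $x_0\in\Omega$, $y_0=f(x_0)$, and $K'>K$. There is $C>0$ such that the following holds for all sufficiently small balls $B\Subset\Omega$ centered at $x_0$. If $g\in W^{1,n}(B,\R^m)$ and $\psi\in C_0^\infty(B)$ is non-negative, then $h=\psi f+(1-\psi)g$ belongs to $W^{1,n}(B,\R^m)$ and
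\begin{equation}
\label{eq:gluing}
\int_BE_0(Dh)\le K'\int_BJ_0(Dg)+C\int_B\bigl|(1-\psi)Dg+(f-g)\otimes\nabla\psi\bigr|^n.
\end{equation}
\end{proposition}

\begin{proof}
Take $\delta$ and $C$ from Lemma \ref{lemma:pointwise}. Let $B$ have radius less than $\delta$ and be so small that $f\bar B\subset V\cap B^m(y_0,\delta)$. For large $j$, the same inclusion holds for $f_j$. The map $h_j=\psi f_j+(1-\psi)g\in W^{1,n}(B,\R^m)$ has the differential
\[
Dh_j=\psi Df_j+Y_j,\quad\text{where}\quad Y_j=(1-\psi)Dg+(f_j-g)\otimes\nabla\psi.
\]
By \eqref{eq:QRC} and homogeneity, for almost every $x\in B$ the lemma applies with $y=f_j(x)$, $X=\psi(x)Df_j(x)$, and $Y=Y_j(x)$. We integrate the resulting inequality. Since $h_j=g$ outside the support of $\psi$, fact (A) gives
\[
\int_BE_0(Dh_j)\le K'\int_BJ_0(Dg)+C\int_B|Y_j|^n.
\]
As $f_j\to f$ uniformly on $B$, the right side converges to the right side of \eqref{eq:gluing}, and $h_j\to h$ uniformly. The claim follows from (B).
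\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:limit}]
First take $g=0$ in Proposition \ref{prop:gluing}, with $\psi=1$ near $x_0$. Then $\psi f\in W^{1,n}(B,\R^m)$. As $x_0$ and the chart are arbitrary, $f\in W^{1,n}_\loc(M,N)$.

We may therefore take $g=f$. Then $h=f$, and \eqref{eq:gluing} becomes
\[
\int_BE_0(Df)\le K'\int_BJ_0(Df)+C\int_B|1-\psi|^n|Df|^n.
\]
Letting $\psi$ increase to $1$ on $B$, we get, by dominated convergence,
\begin{equation}
\label{eq:balls}
\int_B(E_0-K'J_0)(Df)\le0
\end{equation}
for all small balls $B$ centered at $x_0$.

By Lebesgue's differentiation theorem, almost every $x_0\in\Omega$ has the property that the mean of $|Df-A|^n$ over $B$, where $A=Df(x_0)$, tends to $0$ as $B$ shrinks to $x_0$. Fix such a point. Being a combination of a power of a norm and a polynomial, the function $E_0-K'J_0$ differs at $X$ from its value at $A$ by at most a constant times $|X-A|+|X-A|^n$. Dividing \eqref{eq:balls} by the volume of $B$ and shrinking $B$ thus gives $E_0(A)\le K'J_0(A)$. This holds for every $K'>K$, so $E_0(A)\le KJ_0(A)$, which is \eqref{eq:QRC} at $x_0$.
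\end{proof}

\section{Simple volume forms}
\label{sec:simple}

The graph structure comes from the case $Y=0$ of Lemma \ref{lemma:pointwise}. The outline of the argument is that of \cite[Section 5]{Pankka}.

\begin{proof}[Proof of Theorem \ref{thm:graph}]
Set $y_0=f(x_0)$ and $a=\norm{\omega}(y_0)$. Orthonormalizing the factors of $\omega_{y_0}$, we find an isometry $L$ such that, after replacing $f$ by $L\circ f$ and $\omega$ by $(L^{-1})^*\omega$, we have $\omega_{y_0}=a\,dy_1\wedge\dots\wedge dy_n$. Write $f=(\hat f,h)$. Both components are continuous and lie in $W^{1,n}$ on every ball $B\Subset\Omega$.

Now $E_0(Df)=a\norm{Df}^n$ and $J_0(Df)=a\det D\hat f$. By Lemma \ref{lemma:pointwise} and the continuity of $f$,
\[
\norm{D\hat f}^n\le\norm{Df}^n\le K'\det D\hat f
\]
almost everywhere in a small ball $B$ centered at $x_0$. Hence $\hat f$ is $K'$-quasiregular in $B$. Shrink $B$ so that $K'\norm{\omega_{f(x)}-\omega_{y_0}}\le a\varepsilon/(1+\varepsilon)$ for all $x\in B$. Then
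\[
\bigl|{\star f^*\omega}-a\det D\hat f\bigr|
\le\norm{\omega_{f(x)}-\omega_{y_0}}\,\norm{Df}^n
\le\frac{\varepsilon}{1+\varepsilon}\,a\det D\hat f
\]
at almost every $x\in B$, which gives both Jacobian estimates.
\end{proof}

\end{document}
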